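\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LIR}{\Lambda_{\text{IR}}}
\allowdisplaybreaks
\title{Optimal chargino masses and thermal dark matter in supersymmetric
  models of warped electroweak symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
  We embed the supersymmetric higgsless model of Knochel and Ohl in a
  family of $SO(5)$ models with a Higgs boson, keeping supersymmetry exact
  away from the UV brane. For every warp factor and Wilson line, we find
  the largest tree level mass that any gauge invariant, ghost free UV
  sector can give to the lightest chargino. The original boundary
  conditions are optimal in the higgsless limit, but much heavier
  charginos are possible for a small Wilson line. We identify a neutralino
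  without diagonal couplings to the Higgs and $Z$ bosons and determine
  exactly when it can be the lightest gaugino. It has the observed relic
  density at a mass near $1.05$~TeV, where it is allowed by direct searches.
\end{abstract}

\section{Introduction}

The discovery of a Higgs boson at 125~GeV~\cite{Higgs} has completed the
standard model~(SM) without explaining why the scale of electroweak
symmetry breaking~(EWSB) lies so far below the Planck scale. Nor does the
SM account for cold dark matter~(CDM), whose density is now known to be
$\Omega h^2=0.120\pm0.001$~\cite{Planck}. A warped extra
dimension~\cite{RS} addresses the first problem. However, it generically
destroys the Kaluza-Klein~(KK) parity that stabilizes CDM in flat extra
dimensions.

Knochel and Ohl~(KO) showed that supersymmetry~(SUSY) can fill this
gap~\cite{KO,KO2}. They made the bulk and the IR brane of a higgsless
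model~\cite{Csaki} supersymmetric and broke SUSY by boundary
conditions~(BCs) on the UV brane, in the spirit of~\cite{GP}. An $R$-parity
then stabilizes a neutralino of about 90~GeV with the right abundance.
Having no Higgs boson, this model is excluded today. Its charginos are also
very light, $m_{\chi^+}\simeq\sqrt{1+\kappa}\,m_W$, where $\kappa$ is the
coefficient of a brane kinetic term. Since KO studied two sets of BCs in
AdS5, it remained open whether light charginos are a property of these
choices or of the mechanism itself.

Partial SUSY has been developed further in~\cite{Sundrum}, and its
neutralinos have been studied as CDM in models with ordinary Higgs
multiplets~\cite{partialDM}. The work closest to ours is that of Redi and
Gripaios~\cite{RG}, who supersymmetrized the $SO(5)/SO(4)$ composite Higgs
model~\cite{ACP}. They pointed out that the higgsinos, being partners of
Goldstone bosons, are hard to make massive, and that twisting their UV BC
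gives them Dirac masses. Other approaches let SUSY be broken inside the
symmetry breaking sector~\cite{MPS,CKL} or at a lower scale in the
IR~\cite{AGRS}. To our knowledge it has not been determined how heavy the
higgsinos can be if only the UV brane breaks SUSY.

In this paper we answer this question for an arbitrary warp factor and an
arbitrary fermionic sector on the UV brane. We use the gauge structure
of~\cite{RG}, whose Wilson line $\theta$ interpolates between the SM and the
KO model. The answer is the optimal bound~(\ref{eq:main}). It shows that the
KO charginos cannot be made heavier, and that the twisted BC is optimal for
$\theta\le\pi/4$. The twisted BC leads to a neutralino that scatters too
strongly on nuclei, however. We give other BCs for which the tree level Higgs
and $Z$ couplings of the lightest superpartner~(LSP) vanish, and find the exact
range~(\ref{eq:range}) of its mass. We also compute its annihilation cross
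section~(\ref{eq:sigma}), including the Goldstone interactions that are absent
in the minimal supersymmetric SM~(MSSM). As in~\cite{KO}, we work at tree level
and neglect the backreaction on the metric.

We proceed as follows. Section~\ref{sec:bulk} describes gauge multiplets in a
general warped background. Section~\ref{sec:model} defines the model and
presents the chargino bound and a potential for the Higgs boson.
Section~\ref{sec:dm} treats the LSP, its abundance and its detection, and we
conclude in section~\ref{sec:concl}. The proofs and the annihilation amplitude
are given in the appendices.

\section{Gauge Multiplets in a General Warped Background}
\label{sec:bulk}

We use conformal coordinates, $\dd s^2=a(z)^2(\dd x^2-\dd z^2)$, with the UV
brane at $z=0$ and the IR brane at $z=\ell$. The warp factor is any positive
continuous function. It enters through
\begin{equation}
  w(z)=\frac{a(z)}{\int\!\dd z\,a},\qquad
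  \frac1{g_*^2}=\frac1{g_5^2}\int\!\dd z\,a,\qquad
  \frac1{m_0^2}=\int\!\frac{\dd z}{w}\,.
\end{equation}
The gauge multiplet consists of a vector superfield, containing $A_\mu$ and
$\lambda_1$, and a chiral superfield, containing $\Sigma+iA_5$ and $\lambda_2$.
Their action~\cite{MP}, written with the weight $w$, has one 4D supersymmetry
for any $w$. Its free gaugino part is
\begin{equation}
  S=\frac1{g_*^2}\int\!\dd^4x\,\dd z\;w\Big[\sum_{n=1,2}
  i\bar\lambda_n\bar\sigma^\mu\partial_\mu\lambda_n
  -(\lambda_2\partial_z\lambda_1+\text{h.c.})\Big]\,.
\end{equation}
The profiles $u$ of $\lambda_1$ and $q$ of $w\lambda_2$ in a mode of mass $m$
satisfy
\begin{equation}
\label{eq:eom}
  w\,u'=m\,q,\qquad q'=-m\,w\,u\,.
\end{equation}
By SUSY, $A_\mu$ obeys the same equation as $u$, and $w\Sigma$ the same as $q$.
Majorana masses $m$ are allowed to have either sign.

The supersymmetric IR BCs are $q(\ell)=0$ for unbroken generators and
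$u(\ell)=0$ for broken ones. Let $(u_+,q_+)$ and $(u_-,q_-)$ be the solutions
that equal $(1,0)$ and $(0,1)$ at $z=\ell$. As in the usual treatment of general
backgrounds~\cite{Falkowski}, only their UV values are needed. We define
\begin{equation}
  r_+(m)=\frac{q_+(0)}{u_+(0)},\qquad r_-(m)=-\frac{q_-(0)}{u_-(0)},\qquad
  Q(m)=\frac{r_+}{r_++r_-}\,.
\end{equation}
The functions $r_\pm$ are odd in $m$. Let $m_*$ be the first positive zero of
$u_+(0)q_-(0)$. In appendix~\ref{app:bulk} we show that on $0<m<m_*$ both
$r_\pm$ are positive, $r_+$ increases, $r_-$ decreases and
\begin{equation}
\label{eq:ineq}
  r_+\ge m,\qquad Q\le m^2/m_0^2\,.
\end{equation}
Thus $Q$ grows from 0 to 1 on this interval and has an inverse $\hat m(Q)$. For
every warp factor and $0<\varphi<\pi/2$ it obeys
\begin{equation}
\label{eq:mhat}
  m_0\sin\varphi\le\hat m(\sin^2\varphi)\le m_0\,\varphi\,.
\end{equation}

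Flat space saturates the upper limit. The lower limit is approached in a slice
of AdS5 with curvature $k$ and $L=\ln(k/\LIR)\gg1$, where $L$ is the $Rk\pi$
of~\cite{KO} and $\ell\simeq1/\LIR$. There $w=1/[L(z+1/k)]$, and
iterating~(\ref{eq:eom}) for $m\lesssim m_0$ gives
\begin{equation}
\label{eq:ads}
  m_*^2\simeq m_0^2\simeq\frac{2\LIR^2}{L},\qquad r_+\simeq m,\qquad
  r_-\simeq\frac{m_0^2}{m}-m,\qquad Q\simeq\frac{m^2}{m_0^2}\,,
\end{equation}
up to corrections of order $1/L$.

\section{The Model}
\label{sec:model}

\subsection{Electroweak Symmetry Breaking by a Wilson Line}

Following~\cite{ACP,RG}, we take the bulk group
$SU(3)_C\times SO(5)\times U(1)_X$. It is broken to the SM group on the UV
brane, while $SO(5)$ is broken to $SO(4)\simeq SU(2)_L\times SU(2)_R$ on the IR
brane. The zero modes of $A_5$ form a Higgs doublet with decay constant
$f=\sqrt2\,m_0/g_*$. Its expectation value is a rotation by
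$\theta=\langle h\rangle/f$ in the 45 plane, and we assume $0<\theta\le\pi/2$.
At low energies the electroweak scale is $v=f\sin\theta$, and the Higgs
couplings to $W$ and $Z$ are $\cos\theta$ times their SM values.

Under the custodial $SO(3)$, the generators of $SO(5)$ form the singlet
$T^{45}$ and three triplets. We label the triplets by $i=L,R,B$, where $B$
belongs to the bidoublet $T^{a5}$. A gauge transformation that is trivial at
$z=0$ moves the Wilson line into the IR BCs. The singlet is then broken on the
IR brane, and so is the combination of triplets along the unit vector
\begin{equation}
  n=\Big(\frac{\sin\theta}{\sqrt2},\,-\frac{\sin\theta}{\sqrt2},\,
  \cos\theta\Big)\,.
\end{equation}
At $\theta=\pi/2$ the $B$ fields do not mix with the others, and the $L$ and
$R$ fields have the higgsless BCs of~\cite{KO}.

For $0<|m|<m_*$, the bulk equations relate the UV values of the triplets by
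\begin{equation}
\label{eq:DN}
  q(0)=\big[r_+-(r_++r_-)\,nn^T\big]\,u(0)\,.
\end{equation}
The $W$ boson has $u_R(0)=u_B(0)=0$ and $q_L(0)=-\kappa m\,u_L(0)$. Here
$\kappa\ge0$ is the $SU(2)_L$ brane kinetic term of~\cite{KO}, so that
$g^2=g_*^2/(1+\kappa)$. From~(\ref{eq:DN}) and~(\ref{eq:ineq}) we find
\begin{equation}
\label{eq:W}
  \frac{\sin^2\theta}{2}=Q(m_W)\Big(1+\frac{\kappa\,m_W}{r_+(m_W)}\Big)
  \le(1+\kappa)\frac{m_W^2}{m_0^2}\,,
\end{equation}
which becomes an equality in the limit~(\ref{eq:ads}).

Quarks and leptons are added as bulk hypermultiplets~\cite{RG}. As
in~\cite{KO}, we let $\Sigma$ and the sfermions vanish on the UV brane, and we
choose BCs and bulk masses that put the sfermions and the gravitino at the KK
scale. The BCs of $\Sigma$ respect $SO(5)$. In AdS5 its lightest modes form a
second doublet of mass $m_*$.

\subsection{Supersymmetry Breaking and the Chargino Mass}

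We allow the UV brane to carry any finite number of $R$-odd Weyl fermions in
any representations. These fields and the boundary values $\lambda_1(0)$ may
have arbitrary complex mass terms and arbitrary non-negative kinetic terms. We
require only invariance under $SU(2)_L\times U(1)_Y$, and that no other bulk
fermions mix with the gauginos. Dirichlet conditions are included, since a
Lagrange multiplier $\eta$ coupled as $\eta\lambda_1(0)$ enforces them. So are
terms containing $\lambda_2(0)$, which is then proportional to $\eta$. The
simplest case is a mass term for each $\lambda_1^i(0)$, which gives
\begin{equation}
\label{eq:UV}
  q_i(0)=M_i\,u_i(0)\,.
\end{equation}
The two scenarios of KO have $(M_L,M_R)=(0,\infty)$ and $(\infty,0)$ in the
charged sector.

Our first result, proved in appendix~\ref{app:bound}, is the following.
\emph{For every warp factor and every such UV sector, the lightest chargino
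satisfies}
\begin{equation}
\label{eq:main}
  m_{\chi^+}\le\hat m\big(\max\{\tfrac12,\cos^2\theta\}\big)\,.
\end{equation}
\emph{The bound is attained for every warp factor and every $\theta$.} For
$\theta\le\pi/4$ it is attained by the twisted BC $M_B=0$, $M_L=M_R=\infty$.
For $\theta\ge\pi/4$ it is attained by the universal mass
$M_i=r_+(\hat m(\frac12))$.

With~(\ref{eq:mhat}) and~(\ref{eq:W}), the geometry can be eliminated
altogether:
\begin{equation}
\label{eq:universal}
  m_{\chi^+}\le\sqrt{2(1+\kappa)}\;m_W\,
  \frac{\max\{\pi/4,\ \pi/2-\theta\}}{\sin\theta}\,.
\end{equation}
The proof also applies to the KO model, where $\theta=\pi/2$ and the $B$ fields
are absent. Both KO scenarios saturate~(\ref{eq:main}), so no additional brane
fields or masses can make their charginos heavier. By~(\ref{eq:universal}), no
change of the geometry can lift them above $1.11\sqrt{1+\kappa}\,m_W$. For
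$\theta\le\pi/4$, on the other hand, the maximum in AdS5 is
$\sqrt{2(1+\kappa)}\,m_W\cot\theta$. The limit in which the Higgs boson is
SM-like therefore also admits heavy charginos, even for $\kappa=0$.

\subsection{The Higgs Potential}
\label{sec:potential}

The bound~(\ref{eq:main}) does not depend on what fixes $\theta$. To show that
a realistic vacuum exists, we generate a tree level potential in AdS5 by
adapting the idea of~\cite{GW} to the Wilson line. This is the 5D counterpart of
vacuum alignment by explicit symmetry breaking~\cite{Galloway}.

We add two neutral hypermultiplets $(H,H^c)$ with $R$-even scalars, in the
$\mathbf5$ and the $\mathbf{14}$. For bulk mass $c=0$, a rescaling removes the
warp factor from their action. Let $e$ be the unit $SO(4)$ singlet of each
representation. On the IR brane we impose the supersymmetric BC
$H=h_{\text{IR}}e$. On the UV brane we impose $H=h_{\text{UV}}e$ on the scalar,
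and let both components of $H^c$ vanish. The new particles then have masses of
at least about $\pi\LIR/2$.

For real $h_{\text{IR}}$ and $h_{\text{UV}}$, the energy
$\int\!\dd z\,|D_zH|^2$ is minimized by a real, linear profile, for which the
$D$-terms vanish. With the Wilson line $U$ this gives
\begin{equation}
  V=\frac{|h_{\text{IR}}Ue-h_{\text{UV}}e|^2}{\ell},\qquad
  e\cdot Ue=\begin{cases}\cos\theta&\text{for the }\mathbf5\,,\\
  (5\cos^2\theta-1)/4&\text{for the }\mathbf{14}\,.\end{cases}
\end{equation}
The coefficients of $\cos\theta$ and $\cos^2\theta$ are free, so we can arrange
\begin{equation}
  V=\lambda f^4(\cos\theta-\cos\theta_0)^2+\text{const},\qquad
  m_h^2=2\lambda v^2\,,
\end{equation}
for any $\theta_0$. The observed Higgs mass corresponds to $\lambda\simeq0.13$.

This vacuum is also stable against the light $\Sigma$ doublet, whose profile
satisfies $\int_0^z\Sigma=\sigma z^2/\ell^2$. At $\theta=0$, a component of $e$
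with charge $t$ under the generator of $\Sigma$ has the energy
$(h_{\text{IR}}\ee^{t\sigma}-h_{\text{UV}})^2/\!\int\!\dd z\,
\ee^{2t\sigma z^2/\ell^2}$. The terms linear in $\sigma$ cancel between $t$ and
$-t$. The quadratic term is
$t^2\sigma^2(32h_{\text{IR}}^2+11h_{\text{IR}}h_{\text{UV}}
+2h_{\text{UV}}^2)/(45\ell)$, which is positive. For small $\theta$ the new
fields thus raise the $\Sigma$ mass.

They perturb the vectors and gauginos at relative order
\begin{equation}
  \epsilon_H=\lambda f^2/\LIR^2\sim\int\!\dd z\,|H|^2/f^2\,.
\end{equation}
This is a few percent below, and we neglect it except where stated.

We have not computed the loop corrections to the scalar potential, which need
not be small. Their effect on $\theta_0$ and $m_h$ can be absorbed in the two
free coefficients. Top loops also induce a tadpole for $\Sigma$ that violates
the custodial symmetry. It has to be balanced by the UV value of $\Sigma^{R3}$,
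which acts as a Fayet-Iliopoulos term (cf.~\cite{Sundrum}). Both adjustments
are tunings.

\section{Dark Matter Phenomenology}
\label{sec:dm}

\subsection{The Lightest Neutralino}

From now on the UV sector consists of the masses~(\ref{eq:UV}). They are the
only terms that break the continuous $R$-symmetry of the gauginos, so small
values are technically natural. We impose $\lambda_1^X(0)=\lambda_1^C(0)=0$,
which puts all modes of these fields at or above $m_*$.

Gauge invariance gives all four bidoublet gauginos the same mass $M_B$, and
$T^{45}$ commutes with the Wilson line. The gaugino along $T^{45}$ therefore
does not mix with any other. For $M_B>0$ its lightest mode is a Majorana
fermion $\chi^0$ with eigenvalue $m=-m_\chi$, where
\begin{equation}
\label{eq:singlet}
  r_-(m_\chi)=M_B\,.
\end{equation}
This mass is independent of $\theta$. Moreover, all cubic vertices of the gauge
multiplet arise from commutators, and $[T^{45},T^{45}]=0$. Hence $\chi^0$ has no
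diagonal coupling to the Higgs boson, to $\Sigma$, to the $Z$, or to any of their
KK modes. This is the 5D counterpart of the MSSM blind spot at
$\tan\beta=1$~\cite{CHPR}. Here $\tan\beta=1$ holds at tree level because the
Higgs boson is a Goldstone mode.

The blind spot is of use only if $\chi^0$ is the LSP. Our second result, proved
in appendix~\ref{app:lsp}, settles when this is possible. \emph{For every warp
factor and every $\theta$, the masses~(\ref{eq:UV}) can be chosen such that
$\chi^0$ is lighter than all other gauginos if and only if}
\begin{equation}
\label{eq:range}
  m_\chi<\hat m(\tfrac12)\,.
\end{equation}
\emph{In that case any $M_L=M_R=M$ with}
\begin{equation}
\label{eq:window}
  r_+(m_\chi)<M<M_B
\end{equation}
\emph{has this property.} The right hand side of~(\ref{eq:range}) is the KO
chargino mass with $v$ replaced by $f$.

In AdS5 the conditions become $m_\chi<m_0/\sqrt2$ and
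$m_\chi<M<m_0^2/m_\chi-m_\chi$. For small $\theta$, the next states form a
custodial triplet, which lies above $\chi^0$ by
\begin{equation}
\label{eq:split}
  \delta\simeq\sin^2\theta\;\frac{m_\chi m_0^2}{m_0^2+m_\chi^2}\,
  \frac{M_B-M}{M+m_\chi}\,.
\end{equation}
The four light states $\chi^a$ have the quantum numbers of the MSSM higgsinos.

\subsection{Neutralino Annihilation Channels}

We now use the AdS5 limit~(\ref{eq:ads}) with small $\theta$. The splitting
$\delta$ will be much smaller than the freezeout temperature, so the four
$\chi^a$ coannihilate and we can set $\theta=0$. We take $m_0>2m_\chi$, which
closes final states containing $\Sigma$ at threshold. We also take
$M\gtrsim1.5\,m_\chi$, so that the $SO(4)$ gauginos are absent at freezeout.

Annihilation into transverse gauge bosons and into UV localized fermions is
fixed by the gauge charges. For a fermion doublet with only gauge interactions,
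the total $s$-wave coannihilation rate is known~\cite{CST}:
\begin{equation}
\label{eq:pure}
  \sigma_0v_{\text{rel}}=\frac{N_0}{2048\pi m_\chi^2},\qquad
  N_0=81g^4+12g^2g'^2+43g'^4\,.
\end{equation}
Final states with two components of the Higgs doublet contribute $3g^4+g'^4$ to
$N_0$. This channel is modified in our model, because the $\chi^a$ have
derivative couplings to the Goldstone bosons and can exchange $SO(4)$ gauginos.
These amplitudes are of order $m_\chi^2/f^2$, comparable to $g^2$, and cannot be
dropped beforehand. In appendix~\ref{app:ann} we obtain
\begin{equation}
\label{eq:sigma}
  \sigma_{\text{eff}}=\sigma_0(1+\Delta),\qquad
  \Delta=\frac{6\varepsilon^2-2\varepsilon(3g^2+g'^2)}{N_0}\,,
\end{equation}
with
\begin{equation}
\label{eq:eps}
  \varepsilon=\frac{2g_*^2m_\chi^2}{m_0^2+m_\chi^2}
  \Big(1+\frac{m_0^2}{M^2+m_\chi^2}\Big)\,.
\end{equation}

As in~\cite{KO}, the third generation is model dependent, and we can only
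estimate its effect. If $t_R$ is an $SO(4)$ singlet, its additional $s$-wave
contribution is helicity suppressed. A quark doublet with composite fraction
$\epsilon_q^2$ has contact interactions of strength $\epsilon_q^2/f^2$. They
change its amplitude by a relative amount of order
$4m_\chi^2\epsilon_q^2/(g^2f^2)$, and this channel carries $18g^4$ of $N_0$. At
the point chosen below, the total changes by roughly $0.15\,\epsilon_q^2$. We
assume $\epsilon_q^2\lesssim0.1$.

\subsection{Results}

\subsubsection{Relic Density}

For $\kappa=0$, the conditions~(\ref{eq:range}) and~(\ref{eq:window}) imply
$0<\varepsilon<4g^2/3$. With $g^2\simeq0.40$ and $g'^2\simeq0.13$ at the TeV
scale, we have $N_0\simeq14.3$ and $|\Delta|\le0.021$ over this whole range. The
Goldstone interactions therefore shift the thermal mass by at most about one
percent. The freezeout formula used in~\cite{KO}, with $x_f=25$ and
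$g_{\text{eff}}=86.25$ relativistic degrees of freedom, gives
\begin{equation}
  \Omega h^2\simeq\frac{1.04\times10^9\,\text{GeV}^{-1}\,x_f}
  {M_{\text{Pl}}\sqrt{g_{\text{eff}}}\;\sigma_{\text{eff}}v_{\text{rel}}}
  \simeq\frac{0.10}{1+\Delta}\Big(\frac{m_\chi}{\text{TeV}}\Big)^2\,.
\end{equation}
The observed density is reached near $1.1$~TeV. A recent calculation for the
pure doublet, including $p$-wave, Sommerfeld and one loop corrections, finds
$1046$~GeV~\cite{BDGS}. We adopt $m_\chi=1.05$~TeV.

For this mass, (\ref{eq:range}), (\ref{eq:mhat}) and~(\ref{eq:W}) give
\begin{equation}
\label{eq:theta}
  \sin\theta<\frac{\pi}{\sqrt8}\sqrt{1+\kappa}\,\frac{m_W}{m_\chi}
  \simeq0.085\sqrt{1+\kappa}
\end{equation}
in any geometry. In AdS5 they also require $\LIR>\sqrt L\,m_\chi$. For $L=35$
this places the first KK gauge bosons, at $2.4\,\LIR$, at about 15~TeV or
higher. SM-like Higgs couplings and heavy resonances are thus consequences of
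the CDM mass.

As an example we take $\kappa=0$, $L=35$, $m_0=2.5\,m_\chi$ and $M=3\,m_\chi$.
The formulas above give
\begin{equation}
\label{eq:point}
\begin{aligned}
  M_B&\simeq5.5~\text{TeV},& f&\simeq5.7~\text{TeV},&
  \LIR&\simeq11~\text{TeV},& \sin\theta&\simeq0.043,\\
  \delta&\simeq1~\text{GeV},& \varepsilon&\simeq0.19,&
  \Delta&\simeq-0.02,& \epsilon_H&\simeq0.035\,.
\end{aligned}
\end{equation}
The Higgs couplings to $W$ and $Z$ differ from the SM by $10^{-3}$. The tree
level $S$ parameter~\cite{ACP} is $3\pi v^2/(2\LIR^2)\simeq2\times10^{-3}$, and
the custodial symmetry protects $T$. Higgsinos of this mass and splitting are
beyond the reach of current LHC searches.

\subsubsection{Direct and Indirect Searches}

A Higgs coupling $y=\partial m_\chi/\partial h$ leads to the spin independent
cross section
\begin{equation}
  \sigma_{\text{SI}}=\frac{f_N^2m_N^4\,y^2}{\pi v^2m_h^4}
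  \simeq6\times10^{-43}\,y^2~\text{cm}^2\,,
\end{equation}
where $f_N\simeq0.3$ is the scalar form factor of the nucleon. The LZ limit near
1~TeV is about $3\times10^{-47}\,\text{cm}^2$~\cite{LZ}, so we need
$|y|\lesssim7\times10^{-3}$.

The twisted BC $M_B=0$, $M=\infty$ fails this test. Its lightest neutralino
belongs to a Dirac triplet of mass $m_0\cos\theta$, so that
$|y|=g_*\sin\theta/\sqrt2$. At $1.05$~TeV and $\kappa=0$ this is $0.05$, and the
cross section exceeds the limit by a factor of about 50.

In the window~(\ref{eq:window}), by contrast, $y$ and the diagonal $Z$ coupling
vanish. The fields of section~\ref{sec:potential} reintroduce a coupling of order
$\epsilon_H(m_\chi/f)\sin\theta$, which is about $3\times10^{-4}$
at~(\ref{eq:point}). The splitting $\delta$ is far too large for inelastic $Z$
exchange, and squark exchange is suppressed by the KK scale. Electroweak loops
give the rate of a pure higgsino, which is below the present
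sensitivity~\cite{ChenHill}. Annihilation in the galaxy also proceeds as for a
pure higgsino. Gamma ray searches have begun to probe this signal but do not
exclude it, given the uncertain halo profile~\cite{FanReece}.

\section{Conclusions}
\label{sec:concl}

We have found the largest chargino mass that SUSY breaking on the UV brane can
produce in higgsless and $SO(5)$ gauge-Higgs models, for every warp factor. The
light charginos of Knochel and Ohl are a property of higgsless EWSB in this
framework, and their BCs were already the best possible.

For a small Wilson line, the same mechanism accommodates a 125~GeV Higgs boson
and a much heavier LSP. The gaugino along the Wilson line has no diagonal Higgs
or $Z$ coupling, and it can be the lightest gaugino precisely in the
range~(\ref{eq:range}). It has the observed relic density near $1.05$~TeV,
without a brane kinetic term and without conflict with direct searches.

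The bounds~(\ref{eq:main}) and~(\ref{eq:range}) are exact at tree level when the
fields that fix $\theta$ are treated as probes. The relic density relies in
addition on the expansion in $1/L$ and on an estimate for the third generation.
The model does not explain the small ratio $v^2/f^2\sim2\times10^{-3}$ or the
proximity of the brane masses to $m_0$. The one loop scalar potential and flavor
observables, which require a specific matter sector, remain to be studied.

\appendix

\section{Properties of the Bulk Solutions}
\label{app:bulk}

By~(\ref{eq:eom}), the Wronskian $u_+q_--u_-q_+$ is constant and equals one.
Hence $Q=-q_+(0)u_-(0)$ and $1-Q=u_+(0)q_-(0)$.

At $m=0$ we have $u_+=q_-=1$. Both functions stay positive on $[0,\ell]$ for
$m<m_*$. Indeed, a first zero cannot appear at an endpoint. In the interior it
would be a double zero, which forces the solution to vanish. Therefore
\begin{equation}
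  q_+(z)=m\int_z^\ell w\,u_+>0,\qquad u_-(z)=-m\int_z^\ell\frac{q_-}{w}<0
\end{equation}
for $z<\ell$, and $r_\pm>0$. By~(\ref{eq:eom}), $u_+$ and $q_-$ increase with $z$
and are at most one. The integrals then give $m\,u_+(0)\le q_+(0)\le m$ and
$-u_-(0)\le m/m_0^2$. This proves~(\ref{eq:ineq}) and the lower limit
in~(\ref{eq:mhat}). The upper limit is derived in appendix~\ref{app:bound}.

Finally, $(u\,\partial_mq-q\,\partial_mu)'=-wu^2-q^2/w$. For both solutions this
implies
\begin{equation}
  \frac{\partial}{\partial m}\frac{q(0)}{u(0)}
  =\frac1{u(0)^2}\int\!\dd z\,\Big(wu^2+\frac{q^2}{w}\Big)>0\,,
\end{equation}
so that $r_+$ increases and $r_-$ decreases.

\section{Boundary Conditions and the Chargino Bound}
\label{app:bound}

\subsubsection*{Reduction to the Boundary}

The $L$, $R$ and $B$ gauginos belong to inequivalent representations of
$SU(2)_L\times U(1)_Y$, so the brane action does not mix them. For each $i$,
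collect the boundary value $u_i^\pm(0)$ of charge $\pm1$ and the brane fermions
with the same quantum numbers in a vector $\Xi_i^\pm$. Its first entry is
$u_i^\pm(0)$. The mass terms are
\begin{equation}
  \int\!\dd z\,\big(q^-\!\cdot u^{+\prime}+q^+\!\cdot u^{-\prime}\big)
  +\sum_i(\Xi_i^-)^T\mathsf M_i\,\Xi_i^+\,.
\end{equation}
They define a mass operator $\mathcal M$ on the positively charged fields, whose
superscript we now drop. It maps a configuration to $(u',-q')$ in the bulk and
to $\mathsf M_i\Xi_i-q_i(0)e_1$ on the brane, with $e_1=(1,0,\dots,0)^T$. The
squared masses are the eigenvalues of $\mathcal M^\dagger\mathcal M$, with norms
defined by the kinetic terms.

Consider trial configurations that obey the IR BCs and
\begin{equation}
\label{eq:brane}
  \mathsf M_i\,\Xi_i=q_i(0)\,e_1\,.
\end{equation}
They satisfy any constraint imposed by Lagrange multipliers. The brane
contributes nothing to their image under $\mathcal M$, and a non-negative amount
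to their norm. By the variational principle, $m_{\chi^+}\le m$ whenever a nonzero
trial configuration has
\begin{equation}
\label{eq:I}
  I=\int\!\dd z\,\Big[w|u'|^2+\frac{|q'|^2}{w}
  -m^2\Big(w|u|^2+\frac{|q|^2}{w}\Big)\Big]\le0\,.
\end{equation}

Fix $0<m<m_*$ and arbitrary boundary values $\mathbf u,\mathbf q\in\mathbb C^3$.
Split them into parts parallel and orthogonal to $n$, and put
\begin{equation}
  u(z)=\mathbf u_\perp\frac{u_+(z)}{u_+(0)}
      +\mathbf u_\parallel\frac{u_-(z)}{u_-(0)},\qquad
  q(z)=\mathbf q_\perp\frac{q_+(z)}{q_+(0)}
      +\mathbf q_\parallel\frac{q_-(z)}{q_-(0)}\,.
\end{equation}
These functions obey the IR BCs. An integration by parts gives
\begin{equation}
  \frac Im=-r_+|\mathbf u_\perp|^2+r_-|\mathbf u_\parallel|^2
  +\frac{|\mathbf q_\perp|^2}{r_+}-\frac{|\mathbf q_\parallel|^2}{r_-}\,.
\end{equation}
With $\mathbf p=\mathbf q/\sqrt{r_+r_-}$ this becomes $I=m(r_++r_-)F$, where
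\begin{equation}
\label{eq:F}
  F=|n\cdot\mathbf u|^2-|n\cdot\mathbf p|^2
    +(1-Q)|\mathbf p|^2-Q|\mathbf u|^2\,.
\end{equation}
The geometry now enters only through the number $Q$. We choose $m$ such that
$Q=\max\{\frac12,\cos^2\theta\}$, so that $\frac12\le Q<1$ and $n_i^2\le Q$ for
all $i$. It remains to find nonzero data compatible with~(\ref{eq:brane}) for
which $F\le0$.

\subsubsection*{Choice of the Boundary Values}

A nonzero solution of~(\ref{eq:brane}) with $u_i=q_i=0$ is a massless brane
fermion, in which case there is nothing to prove. We assume that none exists.

Suppose first that $\Xi_i^+$ has more entries than $\Xi_i^-$ for some $i$.
Then~(\ref{eq:brane}) has a solution with $q_i=0$ and $u_i\ne0$. Setting the
other components to zero gives $F=(n_i^2-Q)|u_i|^2\le0$. If $\Xi_i^-$ has more
entries, the same argument applies to the negatively charged fields.

Otherwise, (\ref{eq:brane}) has one more unknown than equations for each $i$. It
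therefore admits a line of data $(u_i,p_i)=x_i(\alpha_i,\beta_i)$, with
$(\alpha_i,\beta_i)\neq0$ and arbitrary $x_i\in\mathbb C$. Call $i$ light if
$(1-Q)|\beta_i|^2\le Q|\alpha_i|^2$.

If two indices are light, choose $x\ne0$ supported on them such that
$n\cdot\mathbf u=0$. Then $F\le0$ follows directly from~(\ref{eq:F}).

If at most one index is light, there is a $j$ such that no $i\ne j$ is light.
For $i\neq j$, the ratio $\rho_i=\alpha_i/\beta_i$ is then finite and
$Q|\rho_i|^2<1-Q$. Put $x_j=0$, and $(u_i,p_i)=n_i(\rho_i,1)$ for $i\ne j$.
Define
\begin{equation}
  s=\sum_{i\ne j}n_i^2\ge1-Q>0,\qquad
  P=\sum_{i\ne j}n_i^2|\rho_i|^2\le s\,\frac{1-Q}{Q}\,.
\end{equation}
The Cauchy-Schwarz inequality gives $|n\cdot\mathbf u|^2\le sP$, and hence
\begin{equation}
  F\le(s-Q)P+s(1-Q-s)\,.
\end{equation}
For $s\le Q$, neither term is positive. For $s>Q$, the bound on $P$ gives
$F\le s^2(1-2Q)/Q\le0$. This proves~(\ref{eq:main}). The argument did not use
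the number of components of $n$, so it covers the KO model as well.

\subsubsection*{Saturation}

Let $M_i=0$ for one index with $0<n_i^2<1$, and impose Dirichlet conditions on
the others. A zero mode would have constant profiles with $n\cdot u=0$ and
$q\parallel n$, which these BCs exclude. By~(\ref{eq:DN}), a mode below $m_*$
exists exactly when $r_+=(r_++r_-)n_i^2$. The lightest mass is therefore
$\hat m(n_i^2)$. For $i=B$ this saturates~(\ref{eq:main}) when $\theta\le\pi/4$.
For $i=L$ or $R$ it does so in the KO model.

For a universal mass $M_i=M>0$ there is again no zero mode, and~(\ref{eq:DN})
gives $r_+(m)=M$ or $r_-(-m)=M$. Since $r_+=r_-$ at $Q=\frac12$, the choice
$M=r_+(\hat m(\frac12))$ puts both solutions at $|m|=\hat m(\frac12)$. This
saturates~(\ref{eq:main}) when $\theta\ge\pi/4$.

To obtain the upper limit in~(\ref{eq:mhat}), consider two components with
$n=(\sin\varphi,\cos\varphi)$ and $(M_1,M_2)=(0,\infty)$. As just shown, the
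lightest mass is $\hat m(\sin^2\varphi)$. The configuration
\begin{equation}
  q=0,\qquad u=(\cos\tau,-\sin\tau),\qquad
  \tau(z)=\varphi\,m_0^2\int_0^z\frac{\dd z'}{w}
\end{equation}
satisfies all BCs and has $I=\varphi^2m_0^2-m^2$. Hence
$\hat m(\sin^2\varphi)\le\varphi\,m_0$.

\section{The Ordering of the Light Gauginos}
\label{app:lsp}

Assume~(\ref{eq:range}). Then $r_+(m_\chi)<r_-(m_\chi)=M_B$, so the
window~(\ref{eq:window}) is not empty. Singlet modes solve $r_-(-m)=M_B$, and
$m=-m_\chi$ is the only solution with $|m|<m_*$. Triplet modes correspond to zero
eigenvalues of
\begin{equation}
  K(m)=\operatorname{diag}(M_i)-r_+(m)+\big(r_+(m)+r_-(m)\big)\,nn^T\,.
\end{equation}
For $0<m\le m_\chi$, this matrix is positive definite by~(\ref{eq:window}). For
$m=-x$ with $0<x\le m_\chi$, it is singular exactly when
\begin{equation}
\label{eq:secular}
  \sin^2\theta\,\frac{r_-(x)-M}{M+r_+(x)}
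  +\cos^2\theta\,\frac{r_-(x)-M_B}{M_B+r_+(x)}=0\,.
\end{equation}
Since $r_-(x)\ge M_B>M$, the left hand side is positive. A zero mode would need
$\sum_in_i^2/M_i=0$, which is also impossible. All triplets are thus heavier than
$\chi^0$. Expanding~(\ref{eq:secular}) around $x=m_\chi$ with~(\ref{eq:ads})
gives~(\ref{eq:split}).

Conversely, let the $M_i$ be arbitrary, possibly complex or infinite, and suppose
that $m_\chi\ge\hat m(\frac12)$. If $m_\chi\ge m_*$, then~(\ref{eq:main}) already
provides a lighter chargino. Otherwise $|M_B|=r_-(m_\chi)$, and we
evaluate~(\ref{eq:F}) at $m=m_\chi$ with $\mathbf u=(0,0,1)$ and
$\mathbf q=(0,0,M_B)$. These data satisfy~(\ref{eq:UV}), and
$|\mathbf p|^2=(1-Q)/Q$. We find
\begin{equation}
  F=-\sin^2\theta\;\frac{2Q-1}{Q}\le0\,,
\end{equation}
so there is a chargino that is no heavier than $\chi^0$.

\section{Annihilation into Goldstone Bosons}
\label{app:ann}

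For $L\gg1$, the light fermions are the flat modes $\lambda^{AB}=-\lambda^{BA}$
of $\lambda_1$ and the IR localized modes $\psi^a$ of $\lambda_2$, with
$A,B=1\ldots5$ and $a=1\ldots4$. Let $U=\ee^\Pi$ with
$\Pi^{a5}=-\Pi^{5a}=\pi^a/f$. Up to terms suppressed by $m_\chi^2/\LIR^2$, the
nonlinearly realized $SO(5)$ fixes the interactions to be
\begin{equation}
  \mathcal L\supset i\bar\psi^a\bar\sigma^\mu
  \big(\delta^{ab}\partial_\mu+(U^TD_\mu U)^{ab}\big)\psi^b
  -\big[m_0\,(U^T\lambda U)^{a5}\psi^a+\text{h.c.}\big]\,.
\end{equation}
The $\lambda^{AB}$ have canonical kinetic terms and Majorana masses $M$ or $M_B$.
Diagonalizing the mass matrix gives $m_\chi(m_\chi+M_B)=m_0^2$, in agreement
with~(\ref{eq:singlet}) and~(\ref{eq:ads}). It also gives
$\psi^a=\cos\omega\,\chi^a+\ldots$, with $\cos^2\omega=m_0^2/(m_0^2+m_\chi^2)$.

At threshold the Mandelstam variables are $s=4m_\chi^2$ and $t=u=-m_\chi^2$.
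Since all parameters are real, the terms without a derivative on $\pi$ involve
the scalar bilinear of the $\chi^a$ and start in the $p$-wave. The $s$-wave
amplitude is described by $\sum_IA_I\,j^I_\mu k^{I\mu}$, where
\begin{equation}
  j^I_\mu=i\,t^I_{ab}\,\bar\chi^a\bar\sigma_\mu\chi^b,\qquad
  k^I_\mu=t^I_{ab}\,\pi^a\partial_\mu\pi^b\,.
\end{equation}
The six real antisymmetric $SO(4)$ generators are normalized by
$\sum_It^I_{ab}t^I_{cd}=\frac12(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc})$.
There are three contributions to $A_I$.

The gauge bosons couple to $j^I-k^I$. Their exchange gives $-G_I/s$, with
$G=(g^2,g^2,g^2,0,0,g'^2)$.

The connection contains
$(U^T\partial_\mu U)^{ab}=(\pi^a\partial_\mu\pi^b-\pi^b\partial_\mu\pi^a)/(2f^2)$.
This gives the contact term $\cos^2\omega/f^2$.

The mixing term contains $\lambda^IS^I$, where
$\lambda^{ab}=\sqrt2\,\lambda^It^I_{ab}$ and
$S^I=\sqrt2\,(m_0/f)\cos\omega\;t^I_{ab}\chi^a\pi^b$. The exchange of $\lambda^I$
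generates $\bar S^Ii\bar\sigma^\mu\partial_\mu S^I/(M^2-t)$. By the completeness
relation, it adds $m_0^2\cos^2\omega/[f^2(M^2+m_\chi^2)]$.

The sum is
\begin{equation}
  A_I=-\frac{G_I}{4m_\chi^2}+\frac{\cos^2\omega}{f^2}
  \Big(1+\frac{m_0^2}{M^2+m_\chi^2}\Big)=-\frac{G_I-\varepsilon}{4m_\chi^2}\,,
\end{equation}
with $\varepsilon$ as in~(\ref{eq:eps}). The six channels are orthogonal and
equally normalized. The term $\sum_IG_I^2=3g^4+g'^4$ in~(\ref{eq:pure}) is
therefore replaced by $\sum_I(G_I-\varepsilon)^2$, which gives~(\ref{eq:sigma}).

As a check, for $M=M_B$ one can remove $U$ from the mass terms by
$\lambda\to U\lambda U^T$. The contact term is then $1/f^2$, and gaugino exchange
with derivative vertices adds $2m_\chi M\sin^2\omega/[f^2(M^2+m_\chi^2)]$. Using
$m_0^2=m_\chi(m_\chi+M)$, their sum agrees with the result above.

\end{document}
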